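\documentclass[final,envcountsect,envcountsame,runningheads]{llncs}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,stmaryrd}
\usepackage{times}

\newcommand{\partitle}[1]{\smallskip\noindent\textbf{#1}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ser}{\mathcal{S}}
\newcommand{\Aut}{\mathcal{A}}
\newcommand{\Beh}{\mathcal{B}}
\newcommand{\Jet}{\mathbb{J}}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\sh}{\mathbin{\sqcup\mkern-3.2mu\sqcup}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\inc}{\mathsf{inc}}
\newcommand{\dec}{\mathsf{dec}}
\newcommand{\zero}{\mathsf{zero}}
\spnewtheorem{assumption}[definition]{Assumption}{\bfseries}{\itshape}

\title{A Dichotomy for Automata with Bilinear Products}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subtitle{Finitely Generated Behaviour and its Word Problem}
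\titlerunning{A Dichotomy for Automata with Bilinear Products}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
A product rule defines a product of formal power series by saying how to
differentiate it, and every rule comes with a class of infinite-state weighted
automata. Their equivalence is known to be decidable when the product is
bilinear, associative and commutative. Clemente has conjectured that some rule
makes it undecidable. We prove this conjecture, already for two input letters
and the commutative bilinear rule $\delta(f*g)=f*g+\delta f*\delta g$. Moreover,
we classify all rules
$\delta(f*g)=\alpha\,f*g+\beta_1\,\delta f*g+\beta_2\,f*\delta g+\gamma\,\delta
f*\delta g$ with rational coefficients. Over at least two letters, equivalence
is decidable if $\gamma=0$ or the product is associative, and it is
$\Pi^0_1$-complete otherwise. The classification extends to automata with several
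such products. As instances we obtain that no two of the Hadamard, shuffle and
infiltration products can be combined without losing decidability, and a zero
test for nonlinear pantograph equations. Following the idea behind the locally
finite fixpoint, we work with the image of an automaton in the final coalgebra,
which is finitely generated but need not be finitely presentable.
\end{abstract}

\section{Introduction}

Formal power series form the final coalgebra for weighted automata, and so an
operation on series can be specified by its output and its
derivatives~\cite{Rut03}. For example, the Hadamard product obeys the rule
$\delta(f*g)=\delta f*\delta g$, and the shuffle product obeys the Leibniz rule.
Each such \emph{product rule} yields a model of computation: an automaton has
finitely many variables, its transitions send variables to terms, and the rule
extends the transitions to all terms. The Hadamard product gives the polynomial
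automata of Benedikt et al.~\cite{BDSW17}, up to reversal of the input, and the
shuffle product gives weighted basic parallel processes~\cite{Cle24}. Both models
have infinitely many states and a decidable equivalence problem. Boreale and
Gorla~\cite{BG21} treat a family of products of streams in a uniform way.
Clemente~\cite{Cle26} characterizes the rules whose product is bilinear,
associative and commutative, and proves that equivalence is decidable for all of
them. For the remaining rules he conjectures that at least one has an undecidable
equivalence problem~\cite[\S4(D)]{Cle26}.

These positive results rest on Hilbert's basis theorem. Terms can be read as
polynomials in finitely many variables, and therefore finitely many equations
account for all equivalences between states. Without associativity this argument
is not available. Milius, Pattinson and Wi{\ss}mann~\cite{MPW16} identified the
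object that remains in such a situation. The image of a finite system in the
final coalgebra is always \emph{finitely generated}, even when it is not
\emph{finitely presentable}, and these images make up their \emph{locally finite
fixpoint}. We take this image as our object of study and ask how far it is from
having a finite presentation. For bilinear rules this leads to a sharp boundary
of decidability.

First, we prove Clemente's conjecture. The rule
\begin{equation}\label{eq:example}
  \delta_a(f*g)=f*g+\delta_af*\delta_ag
\end{equation}
defines a bilinear and commutative product, so it lacks only associativity among
the hypotheses of~\cite{Cle26}. We show that its equivalence problem is
$\Pi^0_1$-complete over two letters. The image of a single automaton can contain
the configurations of a two-counter machine, with exact zero tests. Such an image
has no finite presentation in any recursively axiomatized variety.

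Second, we prove decidability for all rules
\begin{equation}\label{eq:rule}
  \delta_a(f*g)=\alpha\,f*g+\beta_1\,\delta_af*g+\beta_2\,f*\delta_ag
  +\gamma\,\delta_af*\delta_ag
\end{equation}
with $\gamma=0$. In general these products are neither associative nor
commutative, and our translation into polynomials uses infinitely many variables.
However, the algebra of behaviours has a finite presentation up to denominators,
and we turn this into a finite certificate of equivalence. Every rule with
$\gamma\neq0$ whose product is not associative turns out to be undecidable over
two letters. This completes the classification of the rules~\eqref{eq:rule}, and
in fact we classify all finite sets of them (Theorem~\ref{thm:main}).

Several ingredients come from earlier work. Undecidability was known for register
automata that can substitute polynomials into one another~\cite{BPS18}. Our
counters use instead the classical action of the difference operator on falling
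factorials. In the decidability proof, Lemma~\ref{lem:generic} is a version of
Ritt's reduction for difference polynomials (see~\cite{Cohn65}). Bounding the
order of vanishing by an indicial equation is the method of the zero tests for
differentially algebraic and difference algebraic series in one
variable~\cite{vdH19,vdHP21}. We find the required equations by a dimension count
in the style of~\cite{Lip88}, and we handle several letters by means of iterated
integrals~\cite{Chen57,Ree58,DDMS11}. The proofs of three auxiliary lemmas are in
the appendix.

\section{Preliminaries and Notation}
\label{sec:prelim}

\partitle{Series.} Let $\Sigma$ be a finite nonempty alphabet. A \emph{series} is
a map $f\colon\Sigma^*\to\Q$, which we extend linearly to noncommutative
polynomials over $\Sigma$. Its \emph{output} is $o(f)=f(\varepsilon)$, and its
\emph{derivative} by $a\in\Sigma$ is given by $(\delta_af)(w)=f(aw)$. With this
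structure the set $\Ser$ of all series is the final coalgebra for
$\Q\times(-)^\Sigma$. The \emph{order} $\ord f$ is the least length of a word $w$
with $f(w)\neq0$, and $\ord0=\infty$. For $t\in\Q$ we write $e_t$ for the series
$w\mapsto t^{|w|}$, where $0^0=1$.

\partitle{Product rules.} In~\cite{Cle26} the right-hand side of a product rule is
an arbitrary term in $f$, $\delta_af$, $g$ and $\delta_ag$. We consider the
rules~\eqref{eq:rule} with rational coefficients, and we record such a rule by its
\emph{symbol}
\[
  p(s,t)=\alpha+\beta_1s+\beta_2t+\gamma st .
\]
The product $*_p$ is the unique operation satisfying~\eqref{eq:rule} and
$o(f*_pg)=o(f)\,o(g)$. Induction on $n$ gives
\begin{equation}\label{eq:explicit}
  (f*_pg)(a_1\cdots a_n)=(f\otimes g)\bigl(p(a_1\otimes1,1\otimes a_1)\cdots
  p(a_n\otimes1,1\otimes a_n)\bigr).
\end{equation}
So $*_p$ is bilinear, and its coefficient at $w$ depends only on coefficients of
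$f$ and $g$ at words no longer than $w$. The symbols $st$, $s+t$ and $s+t+st$ give
the \emph{Hadamard} (pointwise) product $\odot$, the \emph{shuffle} product $\sh$
and the \emph{infiltration} product. Both $\odot$ and $\sh$ make $\Ser$ a
commutative ring, with unit $e_1$ and $e_0$, respectively. The maps $\delta_a$ are
endomorphisms of the first ring and derivations of the second.

A symbol is \emph{affine} if $\gamma=0$. Its \emph{sections} are the affine maps
$p(-,t)$ and $p(s,-)$ from $\Q$ to $\Q$, for $s,t\in\Q$. A symbol that is not
affine can be written uniquely as
\begin{equation}\label{eq:normal}
  p(s,t)=\kappa+\gamma(s-s_0)(t-t_0).
\end{equation}
Then the sections $p(-,t)$ are all the affine maps that send $s_0$ to $\kappa$, and
the sections $p(s,-)$ are all those that send $t_0$ to $\kappa$.

\partitle{Automata.} Let $\Omega$ be a finite set of symbols. \emph{Terms} are built
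from variables by $0$, addition, rational scalars and the products $*_p$ for
$p\in\Omega$. An \emph{$\Omega$-automaton} $\Aut$ consists of a finite set $X$ of
variables, an output $F(x)\in\Q$ for every $x\in X$, and a term $\Delta_ax$ over $X$
for all $a\in\Sigma$ and $x\in X$. There is a unique assignment of series
$\sem x$ with
\[
  o\sem x=F(x)\qquad\text{and}\qquad\delta_a\sem x=\sem{\Delta_ax},
\]
and its coefficients are computable by recursion on the length of the word. For a
term $u$ one can compute $o\sem u$ and a term denoting $\delta_a\sem u$. The series
$\sem u$ are called \emph{recognizable}. Since $u$ can be given a fresh variable as
its name, it makes no difference whether the initial state is a term or a
variable. Every $e_t$ is recognized by one variable $x$ with $\Delta_ax=tx$. A
\emph{Hadamard automaton} is an automaton for $\Omega=\{st\}$. After adjoining
$e_1$, its transitions may be arbitrary polynomials.

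The \emph{equivalence problem} asks whether two given recognizable series are
equal. By taking the disjoint union of automata and a difference of terms, it
amounts to asking whether $\sem u=0$. It always lies in $\Pi^0_1$.

\partitle{Finitely generated behaviour.} Passing from variables to terms is a
determinization in the spirit of~\cite{SBBR13}. We write
$\Beh(\Aut)=\{\sem u\mid u\text{ a term over }X\}$ for the image of the
determinized automaton in $\Ser$. It is closed under derivatives, and it is a
finitely generated algebra for the operations allowed in terms. The recognizable
series are the union of these images. This is the concrete counterpart of the
description of the locally finite fixpoint in~\cite{MPW16}, and we will not need
the categorical theory. The \emph{word problem} of $\Beh(\Aut)$ asks whether two
terms over $X$ denote the same series.

\begin{lemma}\label{lem:fp}
If $\Beh(\Aut)$ is finitely presentable in a variety defined by a recursively
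enumerable set of identities, then its word problem is decidable.
\end{lemma}
\begin{proof}
A finitely presentable algebra has a finite presentation on each of its finite
generating sets, in particular on $X$. So the valid equations between terms are
recursively enumerable. So are the invalid ones, because coefficients are
computable. \qed
\end{proof}

\section{The Equivalence Problem for Bilinear Products}
\label{sec:main}

\begin{assumption}
Throughout this section $\Omega$ is a fixed finite set of symbols.
\end{assumption}

\noindent
Our aim is the following classification. Its three cases are proved in
Sections~\ref{sec:fixed}--\ref{sec:affine}.

\begin{theorem}\label{thm:main}
Equivalence of $\Omega$-automata is decidable if
\begin{enumerate}
\item the non-constant sections of the symbols in $\Omega$ have a common fixed
point, or
\item all symbols in $\Omega$ are affine.
\end{enumerate}
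If neither condition holds and $|\Sigma|\geq2$, then it is $\Pi^0_1$-complete.
\end{theorem}

Sections matter because affine maps act on series. For $\phi(s)=\lambda s+\mu$ put
\[
  (\Theta_\phi f)(a_1\cdots a_n)=f\bigl((\lambda a_1+\mu)\cdots(\lambda a_n+\mu)\bigr).
\]

\begin{lemma}\label{lem:subst}
Let $\phi(s)=\lambda s+\mu$, let $\psi,\psi_1,\psi_2$ be affine maps, and let $p$ be
a symbol.
\begin{enumerate}
\item $o(\Theta_\phi f)=o(f)$,\quad
$\delta_a\Theta_\phi f=\Theta_\phi(\lambda\,\delta_af+\mu f)$,\quad and\quad
$\Theta_\phi\Theta_\psi=\Theta_{\phi\circ\psi}$.
\item $f*_pe_t=\Theta_{p(-,t)}f$\quad and\quad $e_s*_pf=\Theta_{p(s,-)}f$.
\item If $q(s,t)=\phi\bigl(p(\psi_1(s),\psi_2(t))\bigr)$, then
$f*_qg=\Theta_\phi(\Theta_{\psi_1}f*_p\Theta_{\psi_2}g)$.
\end{enumerate}
\end{lemma}

\subsection{Products with a Common Fixed Point}
\label{sec:fixed}

The first case reduces to Hadamard automata, where finitely generated behaviour is
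finitely presentable and the known method applies.

\begin{proposition}\label{prop:fixed}
If the non-constant sections of the symbols in $\Omega$ have a common fixed point,
then equivalence of $\Omega$-automata is decidable.
\end{proposition}
\begin{proof}
Let $\kappa$ be the fixed point and $\phi(s)=s-\kappa$. For $p\in\Omega$ put
$q(s,t)=p(s+\kappa,t+\kappa)-\kappa$. By Lemma~\ref{lem:subst}, the linear bijection
$\Theta_\phi$ turns $*_p$ into $*_q$, and the series $\Theta_\phi\sem x$ solve the
automaton with transitions $\Delta_ax-\kappa x$ and products $*_q$. So we may assume
that $\kappa=0$.

The section $p(-,t)$ has slope $\beta_1+\gamma t$ and constant term
$\alpha+\beta_2t$. Hence $\beta_1=\gamma=0$ or $\alpha=\beta_2=0$. Symmetrically,
$\beta_2=\gamma=0$ or $\alpha=\beta_1=0$. Thus $p$ is one of $\alpha$, $\beta_1s$,
$\beta_2t$ and $\gamma st$, and by~\eqref{eq:explicit} the product $f*_pg$ is,
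respectively,
\[
  o(f)\,o(g)\,e_\alpha,\qquad o(g)\,e_{\beta_1}\odot f,\qquad
  o(f)\,e_{\beta_2}\odot g,\qquad e_\gamma\odot f\odot g .
\]
Outputs of terms are computable, so we obtain an equivalent Hadamard automaton.

For these we recall the argument of~\cite{BDSW17,Cle26}. The transitions extend to
ring endomorphisms of $\Q[X]$. Given $r\in\Q[X]$, let $J_n$ be the ideal generated by
the derivatives of $r$ along words of length at most $n$. By Hilbert's basis theorem
$J_n=J_{n+1}$ for some $n$, which Gr\"obner bases detect. Then $J_n$ is closed under
all transitions, so $\sem r=0$ iff the generators of $J_n$ have output $0$. \qed
\end{proof}

\subsection{Behaviour Without a Finite Presentation}
\label{sec:undec}

In this subsection we assume that neither condition of Theorem~\ref{thm:main} holds
and that $|\Sigma|\geq2$. Call an operation on series \emph{definable} if it is given
by a term in its arguments and finitely many of the series $e_t$. Recognizable
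series are effectively closed under definable operations.

\begin{lemma}\label{lem:definable}
The operations $\Theta_\psi$, for all invertible affine maps $\psi$, and the Hadamard
product are definable.
\end{lemma}
\begin{proof}
Let $M$ be the set of invertible affine maps $\psi$ for which $\Theta_\psi$ is
definable. By Lemma~\ref{lem:subst} it is closed under composition and contains the
non-constant sections. Choose a symbol $p\in\Omega$ that is not affine, and write it
as in~\eqref{eq:normal}.

We claim that for some $u\neq v$ the set $M$ contains all invertible affine maps
sending $u$ to $v$. This is clear if $s_0\neq\kappa$ or $t_0\neq\kappa$. Otherwise $M$
contains the stabilizer of $\kappa$. By assumption some non-constant section $\chi$
moves $\kappa$, and composing $\chi$ with the stabilizer proves the claim for $u=\kappa$
and $v=\chi(\kappa)$.

Now let $\psi$ be invertible with $\psi(u)\neq v$, and put $w=\psi^{-1}(v)$. As $u\neq w$
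and $u\neq v$, there is an invertible affine $\phi$ with $\phi(u)=v$ and $\phi(w)=u$.
Both $\phi$ and $\psi\circ\phi^{-1}$ send $u$ to $v$, so $\psi\in M$.

Finally, $st=\bigl(p(s+s_0,t+t_0)-\kappa\bigr)/\gamma$, and
Lemma~\ref{lem:subst}(3) shows that $\odot$ is definable. \qed
\end{proof}

\noindent
In particular, the series of a Hadamard automaton are effectively recognizable:
replace $\odot$ by its defining term and use uniqueness of solutions.

Next we make the translation depend on the letter. For any finite alphabet $\Gamma$
and any $\mu\colon\Gamma\to\Q$ define an operation on series over $\Gamma$ by
\[
  (B_\mu f)(a_1\cdots a_n)=f\bigl((a_1+\mu(a_1))\cdots(a_n+\mu(a_n))\bigr).
\]
Then $o(B_\mu f)=o(f)$, $\delta_aB_\mu f=B_\mu(\delta_af+\mu(a)f)$ and
$B_\mu B_\nu=B_{\mu+\nu}$. For the constant map $\mathbf1$ we get
$B_{\mathbf1}=\Theta_{s\mapsto s+1}$, which sums $f$ over all ways of deleting letters.

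\begin{lemma}\label{lem:shift}
If a class of series over $\Gamma$ contains the series of Hadamard automata and is
closed under $\odot$ and $B_{\mathbf1}$, then it is closed under every $B_\mu$. The
same holds for effective closure.
\end{lemma}
\begin{proof}
Every $\mu$ is a sum of two maps without zeros, so we may assume that $\mu$ has no
zeros. Let $\hat\mu$ be the series $a_1\cdots a_n\mapsto\mu(a_1)\cdots\mu(a_n)$ and
$\hat\mu^{-1}$ its pointwise inverse. Each is recognized by a Hadamard automaton with
one variable. We have $B_\mu f=\hat\mu\odot B_{\mathbf1}(\hat\mu^{-1}\odot f)$,
because the right-hand side substitutes $\mu(a)\bigl(\mu(a)^{-1}a+1\bigr)=a+\mu(a)$ for
each letter $a$. \qed
\end{proof}

From now on let $\Gamma=\{\inc_j,\dec_j,\zero_j\mid j=1,2\}$ be the set of
instructions for two counters with values in $\N$. A decrement can be executed only
on a positive counter, and a zero test only on a counter with value $0$.

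\begin{proposition}\label{prop:counter}
There are series $h_{m,n}$ over $\Gamma$, for $m,n\in\N$, such that $h_{m,n}(w)\neq0$
iff $w$ can be executed from the counter values $(m,n)$ and ends in $(0,0)$. Each of
them has the form $B_\mu f$ for a series $f$ of a Hadamard automaton.
\end{proposition}
\begin{proof}
Consider the Hadamard automaton with variables $v,c_1,c_2$, outputs $F(v)=1$ and
$F(c_j)=0$, and transitions
\[
  \Delta_{\inc_j}v=v\,c_j,\qquad \Delta_{\inc_j}c_j=c_j-1,\qquad
  \Delta_{\dec_j}c_j=c_j+1,\qquad \Delta_{\zero_j}c_j=0 .
\]
All other transitions leave the variable unchanged. Let $\mu$ be $-1$ on $\dec_1$ and
$\dec_2$, and $0$ on the other letters. Write
$c^{\underline m}=c(c-1)\cdots(c-m+1)$ and put
\[
  h_{m,n}=B_\mu\sem{\,v\;c_1^{\underline m}\;c_2^{\underline n}\,}.
\]
We have $c\,(c-1)^{\underline m}=c^{\underline{m+1}}$ and
$(c+1)^{\underline m}-c^{\underline m}=m\,c^{\underline{m-1}}$, and
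$0^{\underline m}=0$ for $m>0$. Therefore
\begin{align*}
  \delta_{\inc_1}h_{m,n}&=h_{m+1,n}, &
  \delta_{\dec_1}h_{m+1,n}&=(m+1)\,h_{m,n}, &
  \delta_{\dec_1}h_{0,n}&=0,\\
  \delta_{\zero_1}h_{0,n}&=h_{0,n}, &
  \delta_{\zero_1}h_{m+1,n}&=0,
\end{align*}
and likewise for the second counter. Moreover, $o(h_{m,n})$ is $1$ for $m=n=0$ and is
$0$ otherwise. The claim follows by induction on $w$. \qed
\end{proof}

It remains to pass from $\Gamma$ to $\Sigma$. Enumerate $\Gamma$ as $\iota_i$ for
$i\in\Z/6$, with $\iota_0=\inc_1$, and fix a letter $a\in\Sigma$. Define
$\pi_i\colon\Sigma^*\to\Gamma^*$ by
\[
  \pi_i(\varepsilon)=\varepsilon,\qquad \pi_i(aw)=\iota_i\,\pi_i(w),\qquad
  \pi_i(bw)=\pi_{i+1}(w)\quad\text{for }b\neq a .
\]
For a series $f$ over $\Gamma$ put $\tilde f=f\circ\pi_0$. Since $|\Sigma|\geq2$, the
map $\pi_0$ is surjective, and so $\tilde f=0$ iff $f=0$.

\begin{lemma}\label{lem:transfer}
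The class of series $f$ over $\Gamma$ for which $\tilde f$ is recognizable effectively
contains the series of Hadamard automata, and it is effectively closed under $\odot$
and every $B_\mu$.
\end{lemma}
\begin{proof}
Precomposition with $\pi_i$ preserves linear combinations, Hadamard products and
outputs. We have $\delta_a(f\circ\pi_i)=(\delta_{\iota_i}f)\circ\pi_i$ and
$\delta_b(f\circ\pi_i)=f\circ\pi_{i+1}$ for $b\neq a$. So a Hadamard automaton over
$\Gamma$ with variables $X$ gives one over $\Sigma$ with variables $X\times\Z/6$. With
Lemma~\ref{lem:definable} this proves the first claim and closure under $\odot$.

Deleting occurrences of $a$ from $w$ deletes the corresponding letters of $\pi_0(w)$ and
does not change the others. Hence $\widetilde{B_{\mathbf1}f}=B_\nu\tilde f$, where $\nu$
is $1$ on $a$ and $0$ on the rest of $\Sigma$. By Lemmas~\ref{lem:definable}
and~\ref{lem:shift}, applied over $\Sigma$, the operation $B_\nu$ preserves
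recognizability. So our class is closed under $B_{\mathbf1}$, and
Lemma~\ref{lem:shift}, applied over $\Gamma$, finishes the proof. \qed
\end{proof}

\begin{theorem}\label{thm:undec}
Equivalence of $\Omega$-automata is $\Pi^0_1$-complete. Moreover, there is an
$\Omega$-automaton $\Aut$ such that $\Beh(\Aut)$ has an undecidable word problem. This
finitely generated algebra is not finitely presentable in any variety defined by a
recursively enumerable set of identities.
\end{theorem}
\begin{proof}
Whether a two-counter machine started in $(0,0)$ halts is
$\Sigma^0_1$-complete~\cite{Min67}, and we may assume that it empties its counters before
halting. The instruction sequences leading from its initial to its halting control
state form a regular language. Let $k$ be the characteristic series of this language.
A deterministic finite automaton for it is a Hadamard automaton for $k$. By
Proposition~\ref{prop:counter}, the machine halts iff $k\odot h_{0,0}\neq0$. By
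Lemma~\ref{lem:transfer} we can compute an $\Omega$-automaton for
$\tilde k\odot\tilde h_{0,0}$. This proves the first claim.

For the second, fix a machine for which it is undecidable, given $n$, whether it halts
from $(n,0)$~\cite{Min67}. Let $\Aut$ recognize $\tilde k$, $\tilde h_{0,0}$ and the
series $e_t$ used to define $\odot$. Since $\pi_0(a^nw)=\inc_1^n\,\pi_0(w)$, we have
$\tilde h_{n,0}=\delta_a^n\tilde h_{0,0}$. So from $n$ we can compute a term of $\Aut$
denoting $\tilde k\odot\tilde h_{n,0}$, and this series is nonzero iff the machine halts
from $(n,0)$. The last claim follows from Lemma~\ref{lem:fp}. \qed
\end{proof}

\subsection{Finite Presentations up to Denominators}
\label{sec:affine}

We turn to affine symbols, and $\Sigma$ is again arbitrary. For $\lambda\in\Q$ let
$D_\lambda=\Theta_{s\mapsto\lambda s}$ be the \emph{dilation}, so that
$(D_\lambda f)(w)=\lambda^{|w|}f(w)$. It is an endomorphism of the ring $(\Ser,\sh)$. We
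have $\delta_aD_\lambda=\lambda D_\lambda\delta_a$ and $D_0f=o(f)\,e_0$. By
Lemma~\ref{lem:subst}, an affine symbol $p$ has the product
\begin{equation}\label{eq:affine}
  f*_pg=e_\alpha\sh D_{\beta_1}f\sh D_{\beta_2}g .
\end{equation}
A \emph{dilation automaton} is defined like an $\Omega$-automaton, but its terms are
built from the linear operations, $\sh$ and arbitrary dilations. By~\eqref{eq:affine},
case~2 of Theorem~\ref{thm:main} is a consequence of the next result.

\begin{theorem}\label{thm:dilation}
Equivalence of dilation automata is decidable.
\end{theorem}

\noindent
The proof has three steps. We embed $\Ser$ into a ring in which one derivation detects
the order of a series. We show that the relations between the behaviours of an
automaton are finitely generated up to denominators. Then we combine the two into
certificates. In the rest of this subsection the product on $\Ser$ is $\sh$.

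\partitle{A derivation that detects the order.} Take indeterminates $\xi_{a,k}$ for
$a\in\Sigma$ and $k\in\N$, and give $\xi_{a,k}$ \emph{degree} $1$ and \emph{weight} $k$.
Let $\Jet$ be the ring of formal sums $\sum_{n,m\in\N}u_{n,m}$, where $u_{n,m}\in\Q[\xi]$ is
homogeneous of degree $n$ and weight $m$. We order the \emph{bidegrees} $(n,m)$
lexicographically. The \emph{initial form} of $u\neq0$ is its least nonzero component.
Initial forms multiply, so $\Jet$ is an integral domain.

Let $D_\lambda$ multiply the part of degree $n$ by $\lambda^n$. Let $\partial$ be the
derivation with $\partial\xi_{a,k}=\xi_{a,k+1}$, and let $\theta$ be the derivation that
acts as $n+\partial$ in degree $n$. Since $\partial$ raises the weight, $\theta$ is
bijective in each degree $n\geq1$, with inverse $\sum_j(-\partial)^j/n^{j+1}$. Define
\[
  \Phi(\varepsilon)=1,\qquad\Phi(aw)=\theta^{-1}\bigl(\xi_{a,0}\,\Phi(w)\bigr),\qquad
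  \Phi(f)=\sum_{w\in\Sigma^*}f(w)\,\Phi(w).
\]
The element $\Phi(w)$ has degree $|w|$; it is a formal iterated integral. We grade the
polynomial ring $\Ser[\xi]$ by word length plus degree in $\xi$.

\begin{lemma}\label{lem:integrals}
The map $\Phi\colon\Ser\to\Jet$ is a ring homomorphism with
\[
  \Phi D_\lambda=D_\lambda\Phi\qquad\text{and}\qquad
  \theta\,\Phi(f)=\sum_{a\in\Sigma}\xi_{a,0}\,\Phi(\delta_af).
\]
Its $\Q[\xi]$-linear extension $\Ser[\xi]\to\Jet$ preserves degrees and is injective. In
particular, $\Ser$ is an integral domain.
\end{lemma}

\partitle{The relations of an automaton.} Fix a dilation automaton and a term $u$ to be
tested for $\sem u=0$. Let $G$ be the multiplicative group generated by the numbers
$|\lambda|$, where $\lambda\neq0$ and $D_\lambda$ occurs in the automaton or in $u$. We
identify $G$ with $\Z^\rho$ by choosing a basis, and write $\|\lambda\|$ for the maximum
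norm. Put
\[
  R=\Q[\,z_{x,\lambda}\mid x\in X,\ \lambda\in G\cup-G\,].
\]
The variable $z_{x,\lambda}$ has \emph{index} $|\lambda|\in G$, and its \emph{kind} is $x$
together with the sign of $\lambda$. Let $R_n$ be the subring generated by the variables
whose index has norm at most $n$. The assignment $z_{x,\lambda}\mapsto D_\lambda\sem x$
extends to a ring homomorphism $\sem-\colon R\to\Ser$. Its kernel $I$ is a prime ideal by
Lemma~\ref{lem:integrals}.

For $\lambda\in G\cup-G$ let $\sigma_\lambda$ be the automorphism
$z_{x,\lambda'}\mapsto z_{x,\lambda\lambda'}$ of $R$, and put $\sigma_0r=o\sem r$. In both
cases $\sem{\sigma_\lambda r}=D_\lambda\sem r$. Hence $u$ and each term $\Delta_ax$ translate
effectively into elements of $R$ with the same series, which we denote in the same way.
Let $d_a$ be the derivation of $R$ with
$d_az_{x,\lambda}=\lambda\,\sigma_\lambda(\Delta_ax)$. Then $\sem{d_ar}=\delta_a\sem r$,
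because both sides satisfy the Leibniz rule and they agree on variables. Thus $I$ is
stable under the $d_a$ and under the automorphisms $\sigma_\lambda$. There is a constant
$c$ with $d_aR_n\subseteq R_{n+c}$ for all $a$ and $n$.

For $A\subseteq R$ let $[A]$ be the ideal generated by all $\sigma_\lambda A$ with
$\lambda\in G$. The algebra $R/I$ is finitely generated as a ring with operators. The next
lemma gives it a finite presentation up to denominators outside $I$.

\begin{lemma}\label{lem:generic}
There are a finite set $A\subseteq I$ and a constant $C$ with the following property. For
every $n\geq1$ there is a set $A_n\subseteq[A]$ of size at most $Cn^\rho$ such that every
$r\in I\cap R_n$ satisfies $Hr\in(A_n)$ for some $H\in R\setminus I$.
\end{lemma}
\begin{proof}
Consider first only variables with index in $\N^\rho$. Order them by the sum of the
coordinates of the index, then lexicographically by the index, and then by kind. Each
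variable has finitely many predecessors, and translations by $\N^\rho$ preserve the order.

Call a variable $v$ \emph{algebraic} if its class in the fraction field of $R/I$ is
algebraic over the subfield generated by the earlier variables, and let $e(v)$ be its
degree over that subfield. For $\lambda\in\N^\rho$ the variable $\sigma_\lambda v$ is then
algebraic as well, with $e(\sigma_\lambda v)\leq e(v)$. Apply Dickson's lemma, for each kind,
to the pairs consisting of index and degree. We get a finite set $V$ of algebraic variables
such that every algebraic variable has the form $\sigma_\lambda v$ with $v\in V$,
$\lambda\in\N^\rho$ and $e(\sigma_\lambda v)=e(v)$.

For $v\in V$, clear the denominators in its minimal polynomial. This gives $m_v\in I$, a
polynomial in $v$ and earlier variables, of degree $e(v)$ in $v$ and with leading
coefficient outside $I$. Let $A=\{m_v\mid v\in V\}$. For every other algebraic variable $v'$
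choose a representation $v'=\sigma_\lambda v$ as above and put $m_{v'}=\sigma_\lambda m_v$.
This polynomial has the same properties with respect to $v'$.

We claim that if $r\in I$ involves only variables $\leq v$, then for some $H\notin I$ the
element $Hr$ lies in the ideal generated by the $m_{v'}$ with $v'\leq v$ algebraic. We use
induction on $v$, starting from $I\cap\Q=0$. If $v$ is not algebraic, put $r'=r$. Otherwise
pseudo-division gives $H_0r=q\,m_v+r'$, where $H_0\notin I$ and $r'$ has degree less than
$e(v)$ in $v$. In both cases $r'\in I$, and the coefficients of $r'$ as a polynomial in $v$
must lie in $I$. Apply the induction hypothesis to these coefficients and multiply the
resulting denominators. The product lies outside $I$ because $I$ is prime. This proves the
claim.

The translation by $(n,\dots,n)$ moves the indices of $R_n$ into the elements of $\N^\rho$
with coordinate sum at most $2\rho n$. The variables with such an index form an initial
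segment of size $O(n^\rho)$. Apply the claim and translate back. \qed
\end{proof}

\partitle{Certificates.} Write $r\mapsto\bar r$ for the homomorphism $R[\xi]\to\Jet$ that
extends $\Phi\circ\sem-$ and fixes each $\xi_{a,k}$. By Lemma~\ref{lem:integrals} its kernel is
$I[\xi]$. We lift $\theta$ to the derivation of $R[\xi]$ given by
\[
  \theta r=\sum_{a\in\Sigma}\xi_{a,0}\,d_ar\quad(r\in R),\qquad
  \theta\xi_{a,k}=\xi_{a,k}+\xi_{a,k+1}.
\]
Then $\theta^k\sigma_\lambda r$ is mapped to $\theta^kD_\lambda\bar r$ for all $r\in R$.

\begin{definition}
A \emph{certificate} consists of a finite set $A\subseteq R$ and, for every $r\in A$, a finite
family of elements $b_{k,\lambda}\in R[\xi]$, indexed by pairs $(k,\lambda)\in\N\times G$, such
that some $\bar b_{k,\lambda}$ is nonzero and
\begin{equation}\label{eq:cert}
  \sum_{k,\lambda}b_{k,\lambda}\;\theta^k\sigma_\lambda r\ \in\ [A]^2\,R[\xi].
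\end{equation}
\end{definition}

\noindent
Certificates are recursively enumerable. Indeed, \eqref{eq:cert} is witnessed by a polynomial
identity, and $\bar b_{k,\lambda}\neq0$ is witnessed by a nonzero coefficient.

\begin{proposition}\label{prop:sound}
From a certificate one can compute a number $N_0$ such that $A\subseteq I$ whenever
$\ord\sem r>N_0$ for all $r\in A$.
\end{proposition}
\begin{proof}
For $r\in A$, let $(n_r,m_r)$ be the least bidegree in which one of its elements
$\bar b_{k,\lambda}$ has a nonzero component, and let $b^\circ_{k,\lambda}\in\Q[\xi]$ be their
components in this bidegree. These data are computable. By injectivity we find $n_r$ from the
homogeneous components in $\Ser[\xi]$, which are finite objects, and then we search for $m_r$.
Put
\[
  Q_r(N)=\sum_{k,\lambda}b^\circ_{k,\lambda}\,N^k\lambda^N\ \in\ \Q[\xi].
\]
Choose a monomial that occurs in some $b^\circ_{k,\lambda}$. Its coefficient in $Q_r(N)$ is a
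nontrivial rational combination of the functions $N^k\lambda^N$, where the $\lambda$ are positive
rationals. Among the terms present, the one with the largest $\lambda$, and then the largest $k$,
dominates the others. So we can compute $N_r$ with $Q_r(N)\neq0$ for all $N>N_r$. Let $N_0$ be the
maximum of all $N_r$ and $n_r$.

Suppose that $N=\min_{r\in A}\ord\sem r$ is finite and greater than $N_0$, and let $r$ attain the
minimum. The initial form $r^\circ$ of $\bar r$ has a bidegree $(N,m)$. The maps $\theta$ and
$D_\lambda$ preserve degrees and $\partial$ raises weights, so $\theta^kD_\lambda\bar r$ has initial
form $N^k\lambda^Nr^\circ$. Therefore the image of the left-hand side of~\eqref{eq:cert} has the
nonzero component $Q_r(N)\,r^\circ$ in bidegree $(n_r+N,m_r+m)$. On the other hand, the image of an
element of $[A]^2R[\xi]$ has no component of degree less than $2N$. Hence $N\leq n_r\leq N_0$, a
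contradiction. \qed
\end{proof}

\begin{proposition}\label{prop:complete}
Every element of $I$ belongs to the set $A$ of a certificate with $A\subseteq I$.
\end{proposition}
\begin{proof}
Take the set $A$ of Lemma~\ref{lem:generic} and add the given element to it. Fix $r\in A$. For
$n\geq1$ consider the $(n+1)(2n+1)^\rho$ elements $\theta^k\sigma_\lambda r$ with $k\leq n$ and
$\|\lambda\|\leq n$. They are polynomials in $\xi$ with coefficients in $I\cap R_{c'n}$, for an
integer $c'$ independent of $n$. By Lemma~\ref{lem:generic} there is a common $H\in R\setminus I$
with
\[
  H\,\theta^k\sigma_\lambda r=\sum_{g\in A_{c'n}}q_{k,\lambda,g}\;g,
  \qquad q_{k,\lambda,g}\in R[\xi].
\]
Choose $n$ so large that $(n+1)(2n+1)^\rho>C(c'n)^\rho$. Then the matrix $(q_{k,\lambda,g})$ has more
rows $(k,\lambda)$ than columns $g$, so its rows are linearly dependent over the integral domain
$R[\xi]/I[\xi]$. Thus there are $b'_{k,\lambda}\in R[\xi]$, not all in $I[\xi]$, such that
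\[
  q_g=\sum_{k,\lambda}b'_{k,\lambda}\,q_{k,\lambda,g}\ \in\ I[\xi]
  \qquad\text{for every }g .
\]
Using Lemma~\ref{lem:generic} once more, choose $H'\in R\setminus I$ with $H'q_g\in[A]\,R[\xi]$ for all
$g$. The elements $b_{k,\lambda}=HH'b'_{k,\lambda}$ are not all in the prime ideal $I[\xi]$, and
\[
  \sum_{k,\lambda}b_{k,\lambda}\,\theta^k\sigma_\lambda r=\sum_g(H'q_g)\,g\ \in\ [A]^2R[\xi].
  \tag*{\qed}
\]
\end{proof}

\begin{proof}[of Theorem~\ref{thm:dilation}]
Run two searches in parallel. The first looks for a nonzero coefficient of $\sem u$. The second looks
for a certificate with $u\in A$ such that the series of all elements of $A$ vanish on the words of
length at most $N_0$. If the second search succeeds, then $\sem u=0$ by Proposition~\ref{prop:sound}.
If $\sem u=0$, then it does succeed by Proposition~\ref{prop:complete}. So exactly one of the searches
succeeds. \qed
\end{proof}

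\noindent
Proposition~\ref{prop:fixed} and Theorems~\ref{thm:undec} and~\ref{thm:dilation} together prove
Theorem~\ref{thm:main}.

\section{Instances of the Dichotomy}
\label{sec:instances}

\subsection{Automata for a Single Product Rule}

For one rule, the fixed point condition has a familiar meaning.

\begin{lemma}\label{lem:assoc}
Let $p$ be a symbol that is not affine. Its non-constant sections have a common fixed point iff $*_p$
is associative. This happens iff $\beta_1=\beta_2$ and $\alpha\gamma=\beta_1(\beta_1-1)$.
\end{lemma}

\begin{theorem}\label{thm:single}
Let $|\Sigma|\geq2$. Equivalence of automata for the rule~\eqref{eq:rule} is decidable if $\gamma=0$ or
the product is associative, and it is $\Pi^0_1$-complete otherwise.
\end{theorem}
\begin{proof}
Combine Theorem~\ref{thm:main} and Lemma~\ref{lem:assoc}. \qed
\end{proof}

\begin{corollary}[Clemente's conjecture]
There is a product rule with an undecidable equivalence problem, namely~\eqref{eq:example}.
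\end{corollary}
\begin{proof}
Its symbol is $1+st$. Here $\gamma=1$ and $\alpha\gamma=1$, whereas $\beta_1(\beta_1-1)=0$. \qed
\end{proof}

\noindent
This product is $f*g=B_{\mathbf1}(f\odot g)$, so it sums $f(v)g(v)$ over all occurrences of scattered
subwords $v$ of the input. On the decidable side, Theorem~\ref{thm:single} covers for example the rule
$\delta_a(f*g)=\delta_af*g+2\,f*\delta_ag$, whose product is neither associative nor commutative.

\begin{remark}
A rule could also contain monomials with exchanged arguments, such as $\delta_ag*f$. If its product is
commutative, these can be reordered. So Theorem~\ref{thm:single} applies to every commutative product
whose rule is a linear combination of the four monomials in~\eqref{eq:rule} and their mirror images.
\end{remark}

\subsection{Combinations of the Classical Products}

Each of the three classical products has a decidable equivalence problem on its own~\cite{Cle26}.

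\begin{theorem}
Let $|\Sigma|\geq2$. For automata that may use two of the Hadamard, shuffle and infiltration products,
equivalence is $\Pi^0_1$-complete.
\end{theorem}
\begin{proof}
Each pair contains a symbol that is not affine. The only common fixed point of the non-constant sections
is $0$ for $st$, and it is $-1$ for $s+t+st$. The section $s\mapsto s+1$ of $s+t$ has no fixed point. Now
apply Theorem~\ref{thm:main}. \qed
\end{proof}

\subsection{Nonlinear Pantograph Equations}

For $\Sigma=\{a\}$, the map $f\mapsto\sum_nf(a^n)\,t^n/n!$ turns $\sh$ into multiplication, $\delta_a$ into
differentiation and $D_\lambda$ into the substitution of $\lambda t$ for $t$. So
Theorem~\ref{thm:dilation} gives a zero test for differential equations with proportional delays.

\begin{corollary}
Let $y_1,\dots,y_n\in\Q[[t]]$ be specified by rational initial values and equations that express each
$y_i'(t)$ as a polynomial over $\Q$ in finitely many series $y_j(\lambda t)$, with $\lambda\in\Q$. It is
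decidable whether a given polynomial over $\Q$ in such series $y_j(\lambda t)$ is zero.
\end{corollary}

\section{Conclusions and Future Work}
\label{sec:con}

We have proved Clemente's conjecture and determined, over at least two letters, which finite sets of
rules~\eqref{eq:rule} have a decidable equivalence problem. The image of an automaton in the final
coalgebra is finitely generated in every case. In the decidable cases it lies in an algebra with a finite
presentation, at least up to denominators. In all other cases it can simulate two counters, and then no
finite presentation exists.

Several questions are left open. Our undecidability proof uses two letters, and we do not know whether
equivalence for the rule~\eqref{eq:example} is decidable over one letter. The procedure of
Section~\ref{sec:affine} searches for a certificate and comes with no complexity bound. We have not
classified the noncommutative products whose rules exchange their arguments. Finally, concatenation is not
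given by a rule of the form~\eqref{eq:rule}, so our results do not decide the equivalence of weighted
context-free grammars. It would be interesting to know whether their behaviours satisfy a noncommutative
version of Lemma~\ref{lem:generic}.

\appendix
\section{Omitted Proofs}

\subsection*{Proof of Lemma~\ref{lem:subst}}
Every operation in the lemma is precomposition with an algebra homomorphism defined on noncommutative
polynomials. So it suffices to follow a single letter $a$.

(1) The first two equations are immediate from the definition. In $\Theta_\phi\Theta_\psi f$ the letter $a$
is first replaced by $\lambda a+\mu$, and this is then replaced by $\lambda\psi(a)+\mu=(\phi\circ\psi)(a)$.

(2) The linear extension of $e_t$ is the algebra homomorphism that sends each letter to $t$. Applying it to
the second tensor factor in~\eqref{eq:explicit} turns $p(a\otimes1,1\otimes a)$ into $p(a,t)$. The other
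equation is symmetric.

(3) On the right-hand side, $a$ is replaced by $\phi(a)$, then by $\phi\bigl(p(a\otimes1,1\otimes a)\bigr)$,
and finally by $\phi\bigl(p(\psi_1(a)\otimes1,1\otimes\psi_2(a))\bigr)=q(a\otimes1,1\otimes a)$. \qed

\subsection*{Proof of Lemma~\ref{lem:integrals}}
The two displayed equations hold by the definition of $\Phi$, and $\Phi$ preserves degrees. For
multiplicativity it suffices to consider series $f$ and $g$ supported on words of length $m$ and $n$,
respectively. We use induction on $m+n$, the case $m+n=0$ being clear. Since $\delta_a$ is a derivation for
$\sh$, the induction hypothesis gives
\[
  \theta\,\Phi(f\sh g)
  =\sum_a\xi_{a,0}\bigl(\Phi(\delta_af)\,\Phi(g)+\Phi(f)\,\Phi(\delta_ag)\bigr)
  =\theta\bigl(\Phi(f)\,\Phi(g)\bigr).
\]
As $\theta$ is injective in positive degrees, $\Phi(f\sh g)=\Phi(f)\,\Phi(g)$.

Each homogeneous component of an element of $\Ser[\xi]$ is a finite $\Q[\xi]$-linear combination of words. So
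for injectivity it suffices to show that the $\Phi(w)$ are linearly independent over $\Q(\xi)$, inside the
fraction field of $\Jet$. We follow the argument of~\cite{DDMS11}.

Let $c\in\Q(\xi)\setminus\Q$, and choose $\xi_{a,k}$ with $k$ maximal such that $c$ depends on it. The partial
derivative of $\theta c$ with respect to $\xi_{a,k+1}$ equals that of $c$ with respect to $\xi_{a,k}$, so it is
nonzero. Consequently:
\begin{quote}
$(\ast)$\quad If $c\in\Q(\xi)$ and $\theta c$ is a $\Q$-linear combination of the $\xi_{a,0}$, then $c\in\Q$ and
the combination is trivial.
\end{quote}

Order words by length and then lexicographically. Suppose that there is a nontrivial relation
$\sum_wc_w\Phi(w)=0$. Choose one whose largest word $w_0$ is as small as possible, and normalize it so that
$c_{w_0}=1$. We have $w_0\neq\varepsilon$, since $\Phi(\varepsilon)=1$. Applying $\theta$ gives
\[
  \sum_w\Bigl(\theta c_w+\sum_a\xi_{a,0}\,c_{aw}\Bigr)\Phi(w)=0 .
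\]
This relation involves only words smaller than $w_0$, so all its coefficients vanish. For $|w|=|w_0|$ this says
that $\theta c_w=0$, and so $c_w\in\Q$ by $(\ast)$. Now write $w_0=a_0w$. Then
$\theta c_w=-\sum_a\xi_{a,0}\,c_{aw}$ is a $\Q$-linear combination of the $\xi_{a,0}$, and it is nontrivial
because $c_{a_0w}=1$. This contradicts $(\ast)$. \qed

\subsection*{Proof of Lemma~\ref{lem:assoc}}
Write $p$ as in~\eqref{eq:normal}. Then $s_0=-\beta_2/\gamma$, $t_0=-\beta_1/\gamma$ and
$\kappa=\alpha-\beta_1\beta_2/\gamma$. So the equations in the lemma say that $\kappa=s_0=t_0$. We show that both
other conditions are equivalent to this.

Two sections $p(-,t)$ with different slopes agree only at $s_0$, where their value is $\kappa$. Hence a common
fixed point must be equal to $s_0$ and to $\kappa$, and by symmetry also to $t_0$. Conversely, if
$\kappa=s_0=t_0$, then all sections fix $\kappa$.

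By Lemma~\ref{lem:subst}(2) we have $e_s*_pe_t=e_{p(s,t)}$. So if $*_p$ is associative, then
$p(\kappa,u)=p(p(s_0,t),u)=p(s_0,p(t,u))=\kappa$ for all $u$, which gives $\kappa=s_0$. Symmetrically,
$\kappa=t_0$. Conversely, if $\kappa=s_0=t_0$, then $\phi(s)=\gamma(s-\kappa)$ satisfies
$\phi(p(s,t))=\phi(s)\,\phi(t)$. By Lemma~\ref{lem:subst}(3), the bijection $\Theta_\phi$ turns $*_p$ into the
Hadamard product, which is associative. \qed

\end{document}
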